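\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[a4paper, left=2cm, right=2cm, top=2cm, bottom=2cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bo}{\mathcal{B}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}

\begin{document}
\title[The $q$-factorials preserve summability]{A short proof that the sequence of $q$-factorials preserves summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ichinobe and Michalik that, for $q\in[0,1)$, dividing the coefficients of a formal power series by $[n]_q!$ does not affect its $k$-summability in any direction. Both implications follow from one elementary lemma and from the fact that the product $\prod_{j\geq1}(1-q^jx)$ has no zeros in the closed unit disc. The proof needs no $q$-series expansions, contour integrals or moment functions.
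\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is an elementary proof of the main theorem of Ichinobe and Michalik \cite{I-M}. To state it, let $q\in[0,1)$ and consider the formal power series
\begin{equation*}
 \sum_{n=0}^{\infty}u_nt^n\qquad\text{and}\qquad\sum_{n=0}^{\infty}\frac{u_n}{[n]_q!}t^n
\end{equation*}
with coefficients in a complex Banach space. By \cite[Theorem 2]{I-M}, for all $k>0$ and $d\in\RR$, one of them is $k$-summable in the direction $d$ exactly when the other is. One then says that the sequence $([n]_q!)_{n\geq0}$ \emph{preserves summability}. This result reduces the summability of formal solutions of linear $q$-difference-differential equations with constant coefficients to the case $q=0$.

The proof in \cite{I-M} builds on the work of Ichinobe and Adachi \cite{I-A}. It uses three lemmas on auxiliary moment differential equations and Balser's theory of moment summability \cite{B}. The two implications are treated separately, one by the $q$-binomial theorem and the other by Heine's transformation. In each case a Cauchy integral is evaluated by summing infinitely many residues, which gives an explicit series of dilations of the Borel transform. For scalar germs, the same two series had been obtained from the same identities by Di Vizio and Zhang \cite[Section 2.1]{DV-Z}, who note that one of them can also be checked by comparing coefficients. Later, Lastra and Michalik \cite{L-M} proved that the $q$-factorials preserve $q$-Gevrey asymptotic expansions. This implies the theorem again, through characterisations of the preserving sequences that rest on contour deformation.

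The idea of using series of dilations is thus taken from \cite{DV-Z,I-M}. Our observation is that these series never have to be computed. If $G$ is \emph{any} function holomorphic in a disc of radius greater than $1$, then multiplying the $n$-th coefficient by $G(q^n)$ sends summable series to summable series, simply because the Taylor coefficients of $G$ are absolutely summable. Up to a geometric factor, $1/[n]_q!$ has this form, with $G$ an infinite product that does not vanish in such a disc. Hence the converse implication is the same statement for $1/G$. This last step is the trivial, holomorphic case of Wiener's lemma on absolutely convergent series.

Sections \ref{sec:notation}--\ref{sec:summability} contain the definitions and the two textbook facts that we use. The whole proof is in Section \ref{sec:main}, followed by remarks on what else it gives. In Section \ref{sec:cauchy} we recall the application to the Cauchy problem.

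\section{Notation}\label{sec:notation}
For $r>0$ we put $D_r:=\{t\in\CC\colon|t|<r\}$. For $d\in\RR$ and $\alpha\in(0,2\pi)$ we call
\begin{equation*}
 \hat{S}_d(\alpha,r):=D_r\cup\{\rho e^{i\phi}\colon\rho>0,\ |\phi-d|<\alpha/2\}
\end{equation*}
a \emph{disc-sector} in the direction $d$.

The letter $\EE$ stands for an arbitrary complex Banach space with norm $\|\cdot\|$. We write $\EE[[t]]$ for the formal power series with coefficients in $\EE$, and $\Oo(U,\EE)$ for the $\EE$-valued holomorphic functions on an open set $U\subseteq\CC$ (see \cite[Appendix B]{B}). If $\EE=\CC$, we write $\Oo(U)$. As in the scalar case, \emph{Weierstrass' theorem} holds: a locally uniformly convergent series of functions from $\Oo(U,\EE)$ has a holomorphic sum and may be differentiated term by term any number of times.

\section{$q$-calculus}\label{sec:q}
Here we fix the standard notation of \cite{G-R}. For $q\in[0,1)$ and $n\in\NN$ let
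\begin{equation*}
 [n]_q:=\frac{1-q^n}{1-q},\qquad [n]_q!:=[1]_q\cdots[n]_q,\qquad [0]_q!:=1.
\end{equation*}
For $q\in(0,1)$ we shall use the product
\begin{equation}\label{eq:F}
 F(x):=\prod_{j=1}^{\infty}(1-q^jx).
\end{equation}
Since $\sum_jq^j<\infty$, it defines an entire function that vanishes only where one of its factors does \cite[Theorem 15.6]{R}. In particular, $F$ has no zeros in $D_{1/q}$.

\section{Summability and sequences preserving summability}\label{sec:summability}
We now recall the two notions that occur in the theorem.

\begin{Def}\label{df:summable}
Let $k>0$ and $d\in\RR$. A series $\hat{u}(t)=\sum_{n=0}^{\infty}u_nt^n\in\EE[[t]]$ is \emph{$k$-summable in the direction $d$} if there are a disc-sector $\hat{S}_d(\alpha,r)$, a function $f\in\Oo(\hat{S}_d(\alpha,r),\EE)$ and constants $A,B>0$ such that
\begin{equation*}
 \frac{f^{(n)}(0)}{n!}=\frac{u_n}{\Gamma(1+n/k)}\quad\text{for }n\in\NN_0,\qquad
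 \|f(t)\|\leq Ae^{B|t|^k}\quad\text{for }t\in\hat{S}_d(\alpha,r).
\end{equation*}
We write $\EE\{t\}_{k,d}$ for the set of such series.
\end{Def}

\begin{Rem}
In \cite[Definitions 1 and 5]{I-M} the opening is unrestricted and the estimate is required on each smaller disc-sector. Decreasing $\alpha$ and $r$ shows that this defines the same set $\EE\{t\}_{k,d}$.
\end{Rem}

\begin{Def}[see {\cite[Section 6]{I-M}}]
Let $m=(m(n))_{n\geq0}$ be a sequence of positive numbers with $m(0)=1$, and put
\begin{equation*}
 \Bo_{m,t}\Big(\sum_{n=0}^{\infty}u_nt^n\Big):=\sum_{n=0}^{\infty}\frac{u_n}{m(n)}t^n.
\end{equation*}
The sequence $m$ \emph{preserves summability} if, for all $\EE$, $k>0$, $d\in\RR$ and $\hat{u}\in\EE[[t]]$, the conditions $\hat{u}\in\EE\{t\}_{k,d}$ and $\Bo_{m,t}\hat{u}\in\EE\{t\}_{k,d}$ are equivalent.
\end{Def}

\section{The main result}\label{sec:main}
In this section we prove the theorem. One lemma serves for both implications.

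\begin{Lem}\label{lem:1}
Let $q\in(0,1)$, $a>0$ and $G\in\Oo(D_R)$ for some $R>1$. Then for all $k>0$ and $d\in\RR$
\begin{equation*}
 \sum_{n=0}^{\infty}u_nt^n\in\EE\{t\}_{k,d}\quad\Longrightarrow\quad\sum_{n=0}^{\infty}a^nG(q^n)u_nt^n\in\EE\{t\}_{k,d}.
\end{equation*}
\end{Lem}
\begin{proof}
Write $G(x)=\sum_{j=0}^{\infty}c_jx^j$. Since $R>1$, we have $C:=\sum_{j=0}^{\infty}|c_j|<\infty$. Take $f,\alpha,r,A,B$ as in Definition \ref{df:summable}. If $t\in\hat{S}_d(\alpha,r/a)$ and $j\in\NN_0$, then $aq^jt\in\hat{S}_d(\alpha,r)$ and $\|f(aq^jt)\|\leq Ae^{Ba^k|t|^k}$. Hence the series
\begin{equation}\label{eq:g}
 g(t):=\sum_{j=0}^{\infty}c_jf(aq^jt)
\end{equation}
converges locally uniformly on $\hat{S}_d(\alpha,r/a)$, and $\|g(t)\|\leq CAe^{Ba^k|t|^k}$ there. By Weierstrass' theorem $g$ is holomorphic, and
\begin{equation*}
 \frac{g^{(n)}(0)}{n!}=\sum_{j=0}^{\infty}c_j(aq^j)^n\frac{f^{(n)}(0)}{n!}=\frac{a^nG(q^n)u_n}{\Gamma(1+n/k)}\quad\text{for }n\in\NN_0.
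\end{equation*}
So $g$ satisfies Definition \ref{df:summable} for the second series.
\end{proof}

\begin{Thm}[{\cite[Theorem 2]{I-M}}]\label{th:main}
For every $q\in[0,1)$, the sequence $([n]_q!)_{n\geq0}$ preserves summability.
\end{Thm}
\begin{proof}
For $q=0$ every term equals $1$, so let $q\in(0,1)$. Put $G:=F/F(1)$, with $F$ given by (\ref{eq:F}). As $F$ has no zeros in $D_{1/q}$, both $G$ and $1/G$ are holomorphic in this disc, whose radius exceeds $1$. Splitting off the first $n$ factors of $F(1)$ gives $F(1)=(1-q)\cdots(1-q^n)F(q^n)$, that is,
\begin{equation}\label{eq:key}
 \frac{1}{[n]_q!}=(1-q)^nG(q^n)\qquad\text{and}\qquad[n]_q!=(1-q)^{-n}\frac{1}{G(q^n)}\qquad\text{for }n\in\NN_0.
\end{equation}
By Lemma \ref{lem:1} for $G$ and $a=1-q$, dividing the coefficients by $[n]_q!$ maps $\EE\{t\}_{k,d}$ into itself. By the same lemma for $1/G$ and $a=(1-q)^{-1}$, so does multiplying them by $[n]_q!$. These are the two required implications.
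\end{proof}

\begin{Rem}
Formula (\ref{eq:key}) is the usual product representation of the $q$-gamma function at the positive integers \cite[Section 1.10]{G-R}; it is also recalled in \cite[Section 2.2]{L-M}. If one computes the Taylor coefficients of $G$ and $1/G$ by Euler's expansions \cite[Section 1.3]{G-R}, then (\ref{eq:g}) becomes the two series found by residues in \cite[Section 2.1]{DV-Z} and \cite[Lemmas 2 and 3]{I-M}. The proof above does not use these values.
\end{Rem}

\begin{Rem}
The same argument shows that $(([\kappa n]_q!)^s)_{n\geq0}$ preserves summability for all $\kappa\in\NN$ and $s\in\RR$. Indeed, for $q\in(0,1)$ the function $G$ is zero-free in $D_{1/q}$ and positive on $[0,1]$. So it has powers $G^{\pm s}\in\Oo(D_{1/q})$ that are positive on $[0,1]$. By (\ref{eq:key}), it suffices to apply Lemma \ref{lem:1} to $G^{\pm s}$, with $a=(1-q)^{\pm\kappa s}$ and with $q^{\kappa}$ in place of $q$. The case $s=1$ is stated in the remark after \cite[Theorem 2]{I-M}, where a generalised Heine transformation is indicated for the proof.
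\end{Rem}

\begin{Rem}
The estimate in Lemma \ref{lem:1} is not specific to exponential growth. Let $\Omega$ be an open set, star-shaped with respect to $0$, and let $f\in\Oo(\Omega,\EE)$ satisfy $\|f(t)\|\leq w(|t|)$ with $w$ nondecreasing. Then (\ref{eq:g}) defines $g\in\Oo(a^{-1}\Omega,\EE)$ with $\|g(t)\|\leq Cw(a|t|)$. For example, take
\begin{equation*}
 w(\rho)=A(1+\rho)^{\beta}e^{b\log^2(1+\rho)}\qquad(A,b>0,\ \beta\geq0).
\end{equation*}
Then $w(a\rho)$ is bounded by a function of the same form with the same $b$. Together with (\ref{eq:key}), this recovers the result of \cite{L-M} on the $q$-factorials.
\end{Rem}

\section{The Cauchy problem for $q$-difference-differential equations}\label{sec:cauchy}
We finish by recalling how the reduction in \cite[Corollary 4]{I-M} follows from Theorem \ref{th:main}. Let $P(\lambda,\zeta)$ be a polynomial of degree $p$ in $\lambda$, and let $\varphi_0,\dots,\varphi_{p-1}$ be holomorphic near the origin. Consider the problem
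\begin{equation}\label{eq:CP}
\left\{
 \begin{array}{l}
  P(D_{q,t},\partial_z)u=0,\\
  D^j_{q,t}u(0,z)=\varphi_j(z)\quad\text{for }j=0,\dots,p-1,
 \end{array}
\right.
\end{equation}
where $D_{q,t}u(t,z):=(u(qt,z)-u(t,z))/(qt-t)$. Summability in $t$ is understood with $\EE=\Oo(D_r)\cap C(\overline{D}_r)$, equipped with the supremum norm, for some $r>0$.

\begin{Cor}
Let $q\in[0,1)$, $m=([n]_q!)_{n\geq0}$ and $\hat{v}\in\EE[[t]]$. Then $\hat{u}:=\Bo_{m,t}\hat{v}$ is a formal solution of (\ref{eq:CP}) if and only if $\hat{v}$ is a formal solution of (\ref{eq:CP}) with $q$ replaced by $0$. Moreover, for every $k>0$ the series $\hat{u}$ and $\hat{v}$ are $k$-summable in the same directions.
\end{Cor}
\begin{proof}
Since $D_{q,t}t^n=[n]_qt^{n-1}$ for $n\geq1$, we have $D_{q,t}\Bo_{m,t}=\Bo_{m,t}D_{0,t}$. The operator $\Bo_{m,t}$ is bijective, commutes with $\partial_z$ and leaves the coefficient of $t^0$ unchanged. This proves the first assertion. The second is Theorem \ref{th:main}.
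\end{proof}

\end{document}
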